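\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{tikz}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newcommand\abs[1]{\lvert #1\rvert}

\begin{document}
\title{Graphs without two vertex-disjoint $S$-cycles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kang, Kwon, and Lee (2019) proved that if every two cycles through a
prescribed vertex set $S$ intersect, then at most four vertices meet all of
these cycles. They also gave a graph on $21$ vertices for which four are needed.
We give a short, self-contained proof of their theorem. It uses only the cycle
rank of a graph, and it replaces their seven terminal configurations by one:
two vertices joined by four internally disjoint paths.

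The proof also shows that all but at most two vertices of the hitting set can be
taken from $S$. For the lower bound, we give a simpler example on $17$ vertices.
\end{abstract}

\section{Introduction}\label{sec:intro}

All graphs are finite, and loops and parallel edges are allowed.
By a theorem of Erd\H{o}s and P\'osa~\cite{EP1965}, the cycles of a graph
without $k$ vertex-disjoint cycles can be met by $\mathcal{O}(k\log k)$ vertices.
For $k=2$ the best bound is three, as follows from Lov\'asz's
description~\cite{Lovasz1965} of the graphs in which every two cycles intersect.

We study the rooted version of this problem, in the notation of~\cite{KKL}.
A \emph{rooted graph} $(G,S)$ consists of a graph $G$ and a set
$S\subseteq V(G)$, and its \emph{$S$-cycles} are the cycles that meet $S$.
An \emph{$S$-cycle hitting set} is a vertex set meeting every $S$-cycle.
We write $\mu(G,S)$ for the largest number of pairwise vertex-disjoint
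$S$-cycles and $\tau(G,S)$ for the least size of an $S$-cycle hitting set.

Kakimura, Kawarabayashi, and Marx~\cite{KKM} bounded $\tau$ by a function of
$\mu$, and Pontecorvi and Wollan~\cite{PW} obtained the same order of growth as
for ordinary cycles. Bai and Yan~\cite{BY} recently bounded $\tau$ by a
different quantity, the largest number of vertices of $S$ covered by disjoint
cycles. In the wider setting of biased graphs, Chen and Pivotto~\cite{CP}
described the structure that arises when no two unbalanced cycles are disjoint.

The exact bound for $\mu=1$ is due to Kang, Kwon, and Lee~\cite{KKL}, and we
reprove both halves of their result. Their example for the lower bound has $21$
vertices. Ours is smaller, and adding four isolated vertices to it gives their
statement.

\begin{theorem}\label{thm:lower}
Some rooted graph $(G,S)$ with $17$ vertices has $\mu(G,S)=1$ and
$\tau(G,S)\ge 4$.
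\end{theorem}

Our main purpose is a short proof of the upper bound. The first assertion below
is \cite[Theorem~1.2]{KKL}, and the second is a by-product of our argument.

\begin{theorem}\label{thm:main}
Every rooted graph $(G,S)$ with $\mu(G,S)\le 1$ satisfies $\tau(G,S)\le 4$.
Moreover, it has an $S$-cycle hitting set $T$ with $\abs{T}\le 4$ and
$\abs{T\setminus S}\le 2$.
\end{theorem}

The only earlier proof that we know is the one in~\cite{KKL}, and we borrow two
ideas from it. One is to work with subgraphs all of whose cycles are
$S$-cycles. The other is to bound a hitting set of such a subgraph by its cycle
rank. In~\cite{KKL}, such a subgraph is grown one path at a time until it is a
subdivision of one of seven graphs of cycle rank five. Each of the seven then
needs its own analysis of how the rest of $G$ can attach to it.

Our strategy rests on two observations. First, all maximal subgraphs of this
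kind have the same cycle rank, and this number bounds $\tau$ for the whole
graph. So we can pick a subgraph of a prescribed cycle rank without tracking its
shape. Second, six of the seven graphs contain two vertices joined by four
internally disjoint paths, and these paths alone are enough to locate a hitting
set. The seventh graph is a wheel, which we avoid by an exchange argument.
We use no result from~\cite{KKL} or from the other papers cited above; in
particular, we do not use Lov\'asz's theorem.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:lower} contains the
example. The proof of Theorem~\ref{thm:main} is divided as follows.
\begin{itemize}
\item Section~\ref{sec:basic} gives three basic lemmas on cycle rank.
\item Section~\ref{sec:reduction} finds the four paths, unless a small hitting
set is already at hand.
\item Section~\ref{sec:theta} obtains the hitting set from the four paths.
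\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We write $H\subseteq G$ if $H$ is a subgraph of $G$, and $H-X$ for the graph left
after deleting from $H$ its vertices in $X$. \emph{Disjoint} means
vertex-disjoint. A loop is a cycle, and so is a pair of parallel edges.
A \emph{$\theta_n$-subdivision} is the union of $n$ distinct, internally disjoint
paths between two distinct vertices, called its \emph{branching vertices}.
In a tree $T$, the path between $u$ and $v$ is denoted by $T[u,v]$. Any three
vertices $u,v,w$ of $T$ satisfy
\begin{equation}\label{eq:tree}
T[u,v]\subseteq T[u,w]\cup T[w,v].
\end{equation}

\subsection{Cycle rank}

The \emph{cycle rank} of a graph $H$ with $c$ components is
\[
\beta(H)=\abs{E(H)}-\abs{V(H)}+c.
\]
It counts the edges outside any maximal spanning forest. Deleting an edge lowers
$\beta$ by one if the edge lies on a cycle, and leaves $\beta$ unchanged
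otherwise. Hence $\beta(H-v)\le\beta(H)$, with strict inequality when $v$ lies on
a cycle. Subdividing an edge preserves $\beta$. So does contracting a non-loop
edge, where we keep all resulting loops and parallel edges.

\subsection{Rooted graphs}

Let $(G,S)$ be a rooted graph. As in~\cite{KKL}, we call $W\subseteq G$ an
\emph{$S$-cycle subgraph} if all its cycles meet $S$, that is, if $W-S$ is a
forest. When $\mu(G,S)\le 1$, such a subgraph has no two disjoint cycles.
An \emph{$S$-cycle $\theta_4$-subdivision} is an $S$-cycle subgraph that is a
$\theta_4$-subdivision. For every $H\subseteq G$, we put
\[
r(H)=\beta(H)-\beta(H-S)\ge 0 .
\]

\section{An example that needs four vertices}\label{sec:lower}

The example comes from $K_{3,3}$ by the standard device of replacing each vertex
of a cubic graph with a triangle.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75,
  v/.style={circle,fill=black,inner sep=0pt,minimum size=4pt},
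  s/.style={rectangle,fill=black,inner sep=0pt,minimum size=7pt}]
\draw (0,0)--(12,0);
\foreach \x in {1,3,5,7,9,11}{
  \draw (\x-1,0)--(\x,1)--(\x+1,0);
  \node[v] at (\x,1){};}
\foreach \x in {0,2,4,6,8,10,12}{\node[v] at (\x,0){};}
\foreach \x in {4,6,8}{
  \draw (\x-3,1)--(\x,3)--(\x+3,1);
  \node[s] at (\x,3){};}
\draw (0,0)--(6,-1.3)--(12,0);
\node[s] at (6,-1.3){};
\end{tikzpicture}
\caption{The graph $G$ when the spanning tree of $K_{3,3}$ is a path.
The four squares form $S$.}
\label{fig:example}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $K=K_{3,3}$, and let $F$ be the set of four edges outside some spanning tree
of $K$. For each $v\in V(K)$, take a triangle $\Delta_v$ with one vertex $v_e$ for
each edge $e$ at $v$. Then treat each edge $e=uv$ of $K$ as follows.
\begin{itemize}
\item If $e\in F$, add a vertex $s_e$ adjacent to $u_e$ and $v_e$, and let $L_e$ be
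the path $u_es_ev_e$.
\item If $e\notin F$, identify $u_e$ with $v_e$, and let $L_e$ be this single vertex.
\end{itemize}
Call the resulting graph $G$, and let $S=\{s_e:e\in F\}$; see
Figure~\ref{fig:example}. The nine paths $L_e$ partition $V(G)$, so $G$ has
$4\cdot 3+5=17$ vertices.

Any set of at most three vertices misses $L_e$ for at least six edges $e$. As $K$
has six vertices, these edges contain a cycle, which must use an edge of $F$.
The corresponding paths $L_e$, joined by edges of the triangles, form an
$S$-cycle avoiding the set. Thus $\tau(G,S)\ge 4$, and in particular
$\mu(G,S)\ge 1$.

Now let $C$ be a cycle through $s_e$, where $e=uv$. The path $C-s_e$ starts with
an edge of $\Delta_u$ and ends with an edge of $\Delta_v$, and the triangles whose
edges it uses trace a walk from $u$ to $v$ in $K-e$. Since $K$ has girth four,
$C$ uses edges of at least four of the six triangles. So any two $S$-cycles use
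edges of a common triangle, and therefore share a vertex. Thus $\mu(G,S)=1$.
\end{proof}

\section{Basic lemmas for Theorem~\ref{thm:main}}\label{sec:basic}

In Sections~\ref{sec:basic}--\ref{sec:theta}, $(G,S)$ is a rooted graph with
$\mu(G,S)\le 1$. The first two lemmas play the roles of Lemmas~4.5 and~4.3
of~\cite{KKL}, respectively.

\begin{lemma}\label{lem:hit}
For every $H\subseteq G$, some set of at most $r(H)$ vertices of $S$ meets all
$S$-cycles of $H$.
\end{lemma}
\begin{proof}
While some vertex of $S$ lies on a cycle, delete it. Each deletion lowers
$\beta(H)$ and leaves $H-S$ unchanged, so it lowers $r(H)$. As $r$ is
non-negative, there are at most $r(H)$ deletions.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $W\subseteq H\subseteq G$, where $W$ is an $S$-cycle subgraph, possibly
empty. Then $\beta(W)\le r(H)$. For every integer $k$ with
$\beta(W)\le k\le r(H)$, there is an $S$-cycle subgraph $W'$ with
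$W\subseteq W'\subseteq H$ and $\beta(W')=k$.
\end{lemma}
\begin{proof}
Extend the forest $W-S$ to a maximal spanning forest $F$ of $H-S$. Delete from
$H$, one by one, the $\beta(H-S)$ edges of $H-S$ outside $F$. Each of them closes
a cycle with $F$, so the resulting graph $W^*$ has cycle rank $r(H)$. It contains
$W$, and it is an $S$-cycle subgraph because $W^*-S=F$. If we pass from $W$ to
$W^*$ by adding one vertex or edge at a time, then the cycle rank grows by zero
or one at each step, so it takes every value from $\beta(W)$ to $r(H)$.
\end{proof}

\begin{lemma}\label{lem:degree}
Let $W$ be a graph with no two disjoint cycles, and let $x$ be a vertex with
$0<\beta(W-x)<\beta(W)$. Then $W-x$ has a component $D$ such that every cycle of
$W$ meets $D$, $\beta(D)=\beta(W-x)$, and exactly $\beta(W)-\beta(W-x)+1$ edges
join $x$ to $D$.
\end{lemma}
\begin{proof}
Let $D$ be a component of $W-x$ containing a cycle. Every cycle of $W$ meets $D$,
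and so lies in the subgraph $D^+$ induced by $V(D)\cup\{x\}$. Hence
$\beta(D)=\beta(W-x)$ and $\beta(D^+)=\beta(W)$, and there is no loop at $x$.
Let $d$ be the number of edges joining $x$ to $D$. Then $d\ge 1$ because the two
ranks differ, and so $\beta(D^+)=\beta(D)+d-1$.
\end{proof}

\section{Reduction to a $\theta_4$-subdivision}\label{sec:reduction}

We begin with two lemmas on unrooted graphs. The count that ends the first proof
is classical: it underlies the fact that $n+4$ edges on $n$ vertices force two
edge-disjoint cycles~\cite{EP1962}.

\begin{lemma}\label{lem:vertex}
If a graph $W$ has no two disjoint cycles and $\beta(W)=5$, then
$\beta(W-x)\le 2$ for some vertex $x$.
\end{lemma}
\begin{proof}
Take a counterexample $W$ with $\abs{V(W)}+\abs{E(W)}$ minimum. Every vertex and
every edge lies on a cycle, since otherwise we could delete it. Hence $W$ is
connected, and $\beta(W-x)\in\{3,4\}$ for every vertex $x$. Apply
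Lemma~\ref{lem:degree} to $x$. Each edge at $x$ lies on a cycle and therefore
joins $x$ to $D$. So $x$ has no loop and has degree $6-\beta(W-x)\in\{2,3\}$.
Suppressing a vertex of degree two creates no disjoint cycles, and it changes
neither $\beta(W)$ nor $\beta(W-y)$ for any other vertex $y$. By minimality, $W$
is cubic. As $\beta(W)=5$, it has $8$ vertices and $12$ edges.

There is a cycle $C$ of length $\ell\le 4$, since otherwise $1+3+6$ distinct
vertices would lie within distance two of any vertex. At most $2\ell$ edges have
an end on $C$. Thus $W-V(C)$ has $8-\ell$ vertices and at least
$12-2\ell\ge 8-\ell$ edges. It therefore contains a cycle, a contradiction.
\end{proof}

\begin{lemma}\label{lem:theta}
If a graph $W$ has no two disjoint cycles, $\beta(W)=5$, and $\beta(W-x)=2$ for
some vertex $x$, then $W$ contains a $\theta_4$-subdivision.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:degree}, four edges join $x$ to a component $D$ of $W-x$ with
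$\beta(D)=2$. Take two distinct cycles of $D$; they intersect. If they share just
one vertex, let $B$ be their union and let $p=q$ be that vertex. Otherwise their
union contains a $\theta_3$-subdivision $B$, and we let $p,q$ be its branching
vertices. Call the components of $B-\{p,q\}$ \emph{arcs}. In both cases, each arc
is a path with an end adjacent to $p$ and an end adjacent to $q$, and each arc is
disjoint from some cycle of $B$.

Extend the four edges at $x$, within $D$, to paths $R_1,\dots,R_4$ from $x$ to
$B$, each meeting $B$ only in its last vertex. No two of them share an internal
vertex or end on the same arc. Indeed, we would otherwise get a cycle through $x$
that avoids $B$ or meets $B$ only within one arc, and it would be disjoint from a
cycle of $B$.

If $p\ne q$, some $R_i$ ends at $p$, and some $R_j$ ends at $q$, then
$B\cup R_i\cup R_j$ is a $\theta_4$-subdivision. Otherwise, by symmetry, each
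$R_i$ ends at $p$ or on an arc of its own. Continuing along these arcs to $p$
gives four internally disjoint paths from $x$ to $p$.
\end{proof}

Lemma~\ref{lem:vertex} gives $\beta(W-x)\le 2$, whereas Lemma~\ref{lem:theta}
needs equality. We close this gap by exchanging edges at $x$ for edges away
from $x$.

\begin{proposition}\label{prop:reduction}
If $r(G)\ge 5$ and $r(G-x)\ge 2$ for every vertex $x$, then $G$ contains an
$S$-cycle $\theta_4$-subdivision.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:extend}, $G$ has an $S$-cycle subgraph $W$ with $\beta(W)=5$.
By Lemma~\ref{lem:vertex}, $\beta(W-x)\le 2$ for some $x\in V(W)$. Since
$r(G-x)\ge 2$, Lemma~\ref{lem:extend} gives an $S$-cycle subgraph $W_1$ with
\[
W-x\subseteq W_1\subseteq G-x \quad\text{and}\quad \beta(W_1)=2 .
\]
Let $H=W\cup W_1$, so that $H-x=W_1$. By Lemma~\ref{lem:extend} again,
$r(H)\ge\beta(W)=5$, and hence there is an $S$-cycle subgraph $W_2$ with
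\[
W_1\subseteq W_2\subseteq H \quad\text{and}\quad \beta(W_2)=5 .
\]
Now $W_2-x=W_1$, so $W_2$ contains a $\theta_4$-subdivision by
Lemma~\ref{lem:theta}.
\end{proof}

\section{$\theta_4$-subdivision case}\label{sec:theta}

\begin{proposition}\label{prop:theta}
If $G$ contains an $S$-cycle $\theta_4$-subdivision with branching vertices $a$
and $b$, then $r(G-\{a,b\})\le 2$.
\end{proposition}
\begin{proof}
Let $P_1,\dots,P_4$ be the four paths from $a$ to $b$, and let
$Q_i=P_i-\{a,b\}$, which may be empty. Suppose that $r(G-\{a,b\})\ge 3$. By
Lemma~\ref{lem:extend}, the forest $Q_1\cup\dots\cup Q_4$ extends to an $S$-cycle
subgraph $W\subseteq G-\{a,b\}$ with $\beta(W)=3$. Every cycle of $W$ meets at
least three of the $Q_i$, because a cycle missing $Q_i$ and $Q_j$ with $i\ne j$
would be disjoint from the $S$-cycle $P_i\cup P_j$.

Grow the non-empty paths $Q_i$ to pairwise disjoint trees $T_i\supseteq Q_i$ in
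$W$ covering as many vertices as possible. These trees cover every component of
$W$ that they meet. The other components have no cycles, and we discard them.
Contracting the edges of the trees now gives a graph of cycle rank three on at
most four vertices. It is simple, since a loop or two parallel edges would give
a cycle of $W$ meeting at most two of the $Q_i$. Hence it is $K_4$. So all four
trees are present, and $W$ has exactly one edge $e_{ij}=e_{ji}$ between $T_i$ and
$T_j$ whenever $i\ne j$. Let $t_{ij}$ be its end in $T_i$.

For $z\in\{a,b\}$, let $z_i$ be the neighbor of $z$ on $P_i$. For $i\ne j$, let
$C^z_{ij}$ be the cycle formed by
\[
zz_i,\quad T_i[z_i,t_{ij}],\quad e_{ij},\quad T_j[t_{ji},z_j],\quad z_jz .
\]
As $Q_i=T_i[a_i,b_i]$, it follows from \eqref{eq:tree} that
$P_i\cup P_j\subseteq C^a_{ij}\cup C^b_{ij}$. So at least one of $C^a_{ij}$ and
$C^b_{ij}$ meets $S$.

Consider a partition of $\{1,2,3,4\}$ into pairs $\{i,j\}$ and $\{k,l\}$. We claim
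that for some $z\in\{a,b\}$, both $C^z_{ij}$ and $C^z_{kl}$ avoid $S$. By
symmetry, assume that $C^a_{ij}$ meets $S$. Then $C^b_{kl}$, being disjoint from
it, avoids $S$. Hence $C^a_{kl}$ meets $S$, and then $C^b_{ij}$, being disjoint
from $C^a_{kl}$, avoids $S$. This proves the claim.

There are three such partitions, so two of them have the same $z$. After
renumbering, the graph
\[
U=C^z_{12}\cup C^z_{23}\cup C^z_{34}\cup C^z_{41}
\]
avoids $S$. Let $C$ be the cycle of $W$ formed by $e_{12},e_{23},e_{34},e_{41}$
and one path in each $T_i$. Applying \eqref{eq:tree} in each $T_i$ with $w=z_i$
gives $C\subseteq U$. Thus $C$ avoids $S$, although $W$ is an $S$-cycle subgraph.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:reduction} and~\ref{prop:theta}, one of the following
holds:
\begin{itemize}
\item $r(G)\le 4$;
\item $r(G-x)\le 1$ for some vertex $x$;
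\item $r(G-\{a,b\})\le 2$ for some vertices $a$ and $b$.
\end{itemize}
In each case there is a set $X$ of at most two vertices with
$\abs{X}+r(G-X)\le 4$. By Lemma~\ref{lem:hit}, at most $r(G-X)$ vertices of $S$
meet all $S$-cycles of $G-X$. Together with $X$, they form the required set $T$.
\end{proof}

\section{Concluding notes}

The bound $\abs{T\setminus S}\le 2$ in Theorem~\ref{thm:main} is also best
possible. Take $G=K_{3,6}$, and let $S$ be its larger side. Every cycle uses at
least two of the other three vertices, so $\mu(G,S)=1$. However, a hitting set
with at most one vertex outside $S$ must contain five vertices of $S$.

The following question remains untouched by our upper bound argument.

\begin{question}[Kang, Kwon, and Lee~\cite{KKL}]
How large can $\tau(G,S)$ be when $\mu(G,S)\le 2$?
\end{question}

The construction of Section~\ref{sec:lower} shows that the answer is at least
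nine. Let $K$ be the M\"obius--Kantor graph, which is cubic with $16$ vertices,
$24$ edges, and girth six, and let $F$ consist of the nine edges outside a
spanning tree. Every $S$-cycle uses edges of at least six of the $16$ triangles,
so $\mu(G,S)\le 2$. Any eight vertices miss $L_e$ for at least $16$ edges $e$, and
these edges contain a cycle of $K$, so $\tau(G,S)\ge 9$.

\end{document}
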